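\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\DD}{\mathscr{D}}
\newcommand{\HD}{\mathscr{H}}
\newcommand{\Smash}{\mathbin{\#}}
\newcommand{\tensor}{\otimes}
\newcommand{\leftreg}{\mathbin{\rightharpoonup}}
\newcommand{\rightreg}{\mathbin{\leftharpoonup}}
\newcommand{\act}{\mathbin{\vartriangleright}}
\newcommand{\Sinv}{{S^*}^{-1}}
\newcommand{\eval}[2]{\langle#1,\,#2\rangle\,}
\newcommand{\q}{\mathfrak{q}}
\numberwithin{equation}{section}

\begin{document}

\title[The heterotic action from the Leibniz rule]{The Drinfeld double
  action on the Heisenberg double from the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  For a Hopf algebra $B$ with bijective antipode, we give a short proof
  of Semikhatov's theorem that the Heisenberg double $\HD(B^*)$ is a
  module algebra over the Drinfeld double $\DD(B)$.  Both $B$ and
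  $B^{*\mathrm{cop}}$ act on $\HD(B^*)$ by adjoint actions, and the
  Leibniz rule for the first action, applied to the triple product that
  defines the second, is the cross-relation of $\DD(B)$.  No cocycle
  twist, coaction, or previously known $\DD(B)$-module is needed.  The
  Taft Hopf algebra serves as an example.
\end{abstract}

\maketitle

\section{Introduction}
The Kazhdan--Lusztig duality for logarithmic conformal field theories
matches the symmetry algebra of a model with a subquotient of a Drinfeld
double $\DD(B)$~\cite{FGST}.  A counterpart of the algebra of fields
should then be a $\DD(B)$-module algebra: a unital module with an
associative product such that
\begin{equation}\label{Leibniz}
  h\act(xy)=(h'\act x)(h''\act y),\qquad h\act1=\varepsilon(h)1,
\end{equation}
where $\Delta(h)=h'\tensor h''$.  We call the first identity the Leibniz
rule.  Semikhatov proposed the Heisenberg double $\HD(B^*)=B^*\Smash B$
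for this role, and showed in~\cite{S1} that \textit{the ``heterotic''
  action makes $\HD(B^*)$ a $\DD(B)$-module algebra whenever the
  antipode of $B$ is bijective}.  We give a simpler proof of this
theorem.

The proof in~\cite{S1} starts from known $\DD(B)$-module algebra
structures on $B^*$ and on $B$~\cite{Lu96,Z} and checks their
compatibility with the smash product by a calculation with up to seven
Sweedler components.  In~\cite{S2}, the axioms are checked by direct
calculation for the two halves of $\DD(B)$ separately (also
see~\cite{YZC} for multiplier Hopf algebras).  Two more proofs, which
also give a Yetter--Drinfeld structure, are in~\cite{S3}.  One verifies
the Yetter--Drinfeld condition over $\DD(B)$ for $B^*$ and for $B$ and
then takes their braided product.  The other, in~\cite[Sec.~2.4]{S3}, is
the shortest known to us and the closest to ours.  It writes the action
in the ``pseudo-adjoint'' form $M'\star x\star\mathsf{s}(M'')$, and
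relies on Lu's theorem that the product $\star$ of $\HD(B^*)$ is a
$2$-cocycle twist of the product of $\DD(B)$~\cite{Lu94}, together with
three further identities for the cocycle and the
``pseudo-antipode''~$\mathsf{s}$.

The expression of the action through left and right multiplications is
thus due to~\cite{S3}.  Our observation is that neither the twist nor
those identities are needed.  Each half of $\DD(B)$ acts by an ordinary
adjoint action and so obeys the Leibniz rule, and \textit{the Leibniz
  rule for $B$ already implies the cross-relation between the two
  halves}.  This step is a module version of the familiar passage from
Hopf bimodules to Yetter--Drinfeld modules by the adjoint
action~\cite{W,Sch}, applied here over $B^*$ instead of over the double.
The proof uses only the definitions, and the structures on $B^*$ and $B$
that were the input in~\cite{S1} come out as consequences.

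Section~\ref{sec:thm} contains the theorem and its proof, and
Sec.~\ref{sec:Taft} the example.  Our conventions for $\DD(B)$ are fixed
in Appendix~\ref{app:D}.

\section{The $\DD(B)$-module algebra $\HD(B^*)$}\label{sec:thm}

\subsection{}
Let $B$ be a Hopf algebra with bijective antipode $S$, and $B^*$ its
dual, with unit $\varepsilon$ and antipode $S^*$.  If $B$ is
infinite-dimensional, $B^*$ can be any Hopf algebra with bijective
antipode that has a Hopf pairing with $B$, for example the restricted
dual; the full dual is covered in~\ref{rem:full}.  Throughout this
section, $a,b,m,n\in B$ and $\alpha,\beta,\mu,\nu\in B^*$, and primes
refer to the coproducts of $B$ and $B^*$.  The regular actions are
\begin{equation*}
  m\leftreg\beta=\eval{\beta''}{m}\beta',\qquad
  \beta\rightreg m=\eval{\beta'}{m}\beta'',\qquad
  a\rightreg\beta=\eval{\beta}{a'}a''.
\end{equation*}
Because $\Sinv$ reverses the coproduct and is the transpose of $S^{-1}$,
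we have
\begin{equation}\label{on-S}
  m\leftreg\Sinv(\mu)=\eval{\mu'}{S^{-1}(m)}\Sinv(\mu'').
\end{equation}

\subsection{}
The Heisenberg double $\HD(B^*)$ is $B^*\tensor B$ with the product
$(\alpha\Smash a)(\beta\Smash b)=\alpha(a'\leftreg\beta)\Smash a''b$.
We identify $B^*$ and $B$ with the subalgebras $B^*\Smash1$ and
$\varepsilon\Smash B$.  Then $\alpha\Smash a=\alpha a$ and
\begin{equation}\label{H-rel}
  a\beta=(a'\leftreg\beta)\,a''=\beta'\,(a\rightreg\beta'').
\end{equation}
The theorem of~\cite{S1} is as follows.

\medskip\noindent\textbf{Theorem.}
\textit{The formula
\begin{equation}\label{heterotic}
  (\mu\tensor m)\act(\alpha\Smash a)
  =\mu'''(m'\leftreg\alpha)\Sinv(\mu'')
  \Smash\bigl((m''aS(m'''))\rightreg\Sinv(\mu')\bigr)
\end{equation}
defines an action of $\DD(B)$ that makes $\HD(B^*)$ a $\DD(B)$-module
algebra.}

\medskip
We construct a module algebra structure and then see that it is given
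by~\eqref{heterotic}.

\subsubsection{Two adjoint actions}\label{step1}
A Hopf algebra $H$ contained in an algebra $X$ as a subalgebra acts on
$X$ by $h\cdot x=h'xS(h'')$.  This is an action because $\Delta$ is
multiplicative and $S$ antimultiplicative, and it
satisfies~\eqref{Leibniz} because $h'S(h'')=S(h')h''=\varepsilon(h)1$.
We apply this to $B$ and to $B^{*\mathrm{cop}}$, whose antipode is
$\Sinv$.  Thus $\HD(B^*)$ is a module algebra over each of them, with
\begin{equation}\label{adjoint}
  m\cdot x=m'\,x\,S(m''),\qquad
  \mu\cdot x=\mu''\,x\,\Sinv(\mu'),\qquad x\in\HD(B^*).
\end{equation}
By the two forms of~\eqref{H-rel}, each half acts on the other
regularly:
\begin{align}
  m\cdot\beta&=(m'\leftreg\beta)\,m''S(m''')=m\leftreg\beta,
  \label{m-beta}\\
  \mu\cdot a&=\mu'''\Sinv(\mu'')\,\bigl(a\rightreg\Sinv(\mu')\bigr)
  =a\rightreg\Sinv(\mu).\label{mu-a}
\end{align}

\subsubsection{The cross-relation}\label{step2}
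We let $m$ act on the triple product $\mu\cdot x=\mu''x\Sinv(\mu')$.
The Leibniz rule with~\eqref{m-beta}, followed by~\eqref{on-S}, gives
\begin{equation}\label{cross}
  \begin{aligned}
    m\cdot(\mu\cdot x)
    &=(m'\leftreg\mu'')\,(m''\cdot x)\,
    \bigl(m'''\leftreg\Sinv(\mu')\bigr)\\
    &=\eval{\mu''''}{m'}\eval{\mu'}{S^{-1}(m''')}
    \mu'''\,(m''\cdot x)\,\Sinv(\mu'')\\
    &=\bigl(m'\leftreg\mu\rightreg S^{-1}(m''')\bigr)\cdot(m''\cdot x).
  \end{aligned}
\end{equation}
This is the rule by which $m$ passes $\mu$ in the
product~\eqref{D-product} of $\DD(B)$.  Hence
$(\mu\tensor m)\cdot x=\mu\cdot(m\cdot x)$ is a $\DD(B)$ action.  The
two Leibniz rules compose to
\begin{equation}\label{D-Leibniz}
  (\mu\tensor m)\cdot(xy)
  =\bigl((\mu''\tensor m')\cdot x\bigr)
  \bigl((\mu'\tensor m'')\cdot y\bigr),
\end{equation}
which is the Leibniz rule for the coproduct~\eqref{D-coproduct}, and
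$(\mu\tensor m)\cdot1=\eval{\mu}{1}\varepsilon(m)1$.  So $\HD(B^*)$ is a
$\DD(B)$-module algebra.

\subsubsection{The formula}\label{step3}
By~\eqref{adjoint}--\eqref{mu-a},
\begin{equation}\label{factors}
  \begin{aligned}
    (\mu\tensor m)\cdot\alpha&=\mu''(m\leftreg\alpha)\Sinv(\mu'),\\
    (\mu\tensor m)\cdot a&=(m'aS(m''))\rightreg\Sinv(\mu).
  \end{aligned}
\end{equation}
Taking $x=\alpha$ and $y=a$ in~\eqref{D-Leibniz} now
gives~\eqref{heterotic}.  The theorem is proved.\qed

\subsection{Remark}
Formulas~\eqref{factors} show that $B^*$ and $B$ are $\DD(B)$-module
subalgebras, and so recover the two structures of~\cite{Lu96,Z}.  Also,
\ref{step2} does not use that the action of $B$ is adjoint, only that it
satisfies~\eqref{Leibniz} and~\eqref{m-beta}.  The same lines therefore
show that \textit{any $B$-module algebra $X$ with an algebra map
  $f:B^*\to X$ such that $m\cdot f(\beta)=f(m\leftreg\beta)$ is a
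  $\DD(B)$-module algebra}, with $\mu\cdot x=f(\mu'')\,x\,f(\Sinv(\mu'))$.

\subsection{Remark}\label{rem:full}
For the full dual of an infinite-dimensional $B$, the coproduct of $\mu$
lies in $(B\tensor B)^*$, and the statement of the theorem must be read
with this completed tensor product.  The proof is unchanged.  Indeed,
the linearly compact spaces $V^*$, with
$V^*\mathbin{\widehat{\tensor}}W^*=(V\tensor W)^*$, form a symmetric
monoidal category, and so do their ind-objects.  In the latter category,
$B^*$ and $B$ (the union of its finite-dimensional subspaces) are Hopf
algebras, evaluation is a Hopf pairing, and the space underlying
$B^*\tensor B$ is the ordinary tensor product.  Every equality
in~\ref{step1}--\ref{step3} is an identity between composites of
structure maps and flips that follows from the Hopf algebra and pairing
axioms, and hence holds in this category.

\section{The Taft Hopf algebra example}\label{sec:Taft}

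\subsection{}
We take the data from~\cite{FGST,S1}.  Let $\q=e^{i\pi/p}$ with
$p\geq2$.  The algebra $B$ has generators $E$ and $k$ with $kE=\q Ek$,
$E^p=0$, and $k^{4p}=1$, and $B^*$ has generators $F$ and $\varkappa$
defined by
\begin{equation*}
  \eval{F}{E^rk^s}=\delta_{r,1}\frac{\q^{-s}}{\q-\q^{-1}},\qquad
  \eval{\varkappa}{E^rk^s}=\delta_{r,0}\,\q^{-s/2}.
\end{equation*}
The elements $k$ and $\varkappa$ are group-like, and the other
coproducts in $B$ and $B^*$ are $\Delta(E)=1\tensor E+E\tensor k^2$ and
$\Delta(F)=\varepsilon\tensor F+F\tensor\varkappa^2$.  It follows that
$S(E)=-Ek^{-2}$ and $\Sinv(F)=-\varkappa^{-2}F$.

\subsection{}
In $\HD(B^*)$, we set $z=-(\q-\q^{-1})Ek^{-2}$,
$\partial=(\q-\q^{-1})F$, and $\lambda=\varkappa k$.  The whole action
is then read off from~\eqref{adjoint}:
\begin{alignat*}{2}
  k\act x&=kxk^{-1},&\qquad
  E\act x&=\frac{xz-z\,(k^2\act x)}{\q-\q^{-1}},\\
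  \varkappa\act x&=\varkappa x\varkappa^{-1},&\qquad
  F\act x&=\frac{\partial x-(\varkappa^2\act x)\,\partial}{\q-\q^{-1}}.
\end{alignat*}
For the truncated algebra, these twisted commutators appear in matrix
form in~\cite{S3}.  The truncation in~\cite{S1} begins with the subspace
fixed by $\varkappa\tensor k$.  Because
$(\varkappa\tensor k)\act x=\lambda x\lambda^{-1}$, this subspace is the
centralizer of~$\lambda$, and in particular a subalgebra.

\section{Conclusion}
The heterotic action is the composite of two adjoint actions, which
accounts for the module algebra property.  The only remaining point is
that they combine into an action of $\DD(B)$, and by~\eqref{cross} this
follows from the $B$-equivariance of the inclusion
$B^*\subset\HD(B^*)$.

\appendix
\section{Conventions for the Drinfeld double}\label{app:D}
As in~\cite{S1}, $\DD(B)$ is the space $B^*\tensor B$ with the unit
$\varepsilon\tensor1$, the product
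\begin{equation}\label{D-product}
  (\mu\tensor m)(\nu\tensor n)
  =\mu\bigl(m'\leftreg\nu\rightreg S^{-1}(m''')\bigr)\tensor m''n,
\end{equation}
the counit $\mu\tensor m\mapsto\eval{\mu}{1}\varepsilon(m)$, and the
coproduct
\begin{equation}\label{D-coproduct}
  \Delta(\mu\tensor m)=(\mu''\tensor m')\tensor(\mu'\tensor m'').
\end{equation}
Its antipode and $R$-matrix are not used above.

\end{document}
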